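\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{A Short Proof of Asymptotic Normality for\\ Common Drivers in Sparse Hawkes Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fuchs-Kreiss, Mammen and Polonik showed that the global parameters of a sparse Hawkes network with $n$ actors, observed up to time $T$, have a de-biased Lasso estimator that is asymptotically normal at rate $\sqrt{nT}$. We give a short proof, under weaker conditions than their argument uses. The estimates come from one exponential supermartingale, one fourth moment, and the fact that the loss is quadratic in the local parameters. Branching processes and Bernstein-type inequalities are not needed. We also shorten the proof of their oracle inequality for the local parameters and improve its constants.
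\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns a network of actors whose events excite one another and who also respond to observed covariates. Each actor has local parameters, and a few global parameters are shared by all. \citet{FMP25}, henceforth FMP, estimate such a model in three stages: a joint Lasso fit, a de-biasing step for the global parameters, and a refit of the local ones. Their central theorem states that the second stage is asymptotically normal, with the rate one would have if the local parameters were known. Our aim is to prove this theorem by simpler means.

{\em The model:} Let $(N_1,\dots,N_n)$ be a multivariate counting process on $[0,T]$, with no earlier events and no simultaneous jumps, adapted to a right-continuous filtration. Given predictable covariates $X_i$, its intensities are
\begin{equation}
\label{eq:model}
\lambda_i(t)=\alpha_i^*\,\nu_0(X_i(t);\beta^*)+\sum_{j=1}^nC^*_{ij}\int_0^{t-}g(t-r;\gamma^*)\,dN_j(r).
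\end{equation}
Here $\nu_0,g\ge0$ are known, $\alpha_i^*,C_{ij}^*\geq0$ are the local parameters, and $\theta^*=(\beta^*,\gamma^*)\in\IR^p\times\IR$ is the global parameter. We write $dM_i=dN_i-\lambda_i\,dt$. Limits are taken as $n,T\to\infty$ with $p$ fixed, and dependence on $n$ is mostly suppressed. Stationarity is not assumed.

{\em Contributions:}
\begin{itemize}
\item We prove the de-biasing theorem of FMP (their Theorem~3.6) from three textbook facts about martingales. Their condition $\log(nT)=o(\sqrt n)$ is dropped and two others are relaxed. A matrix norm in their Assumption (B3) has to be read as their proof uses it, and not as their list of notation defines it; see Section~\ref{subsec:second}.
\item We prove their third-stage oracle inequality (their Theorem~3.8) in a few lines, with leading constant one.
\end{itemize}

{\em Discussion of the proof:} Like FMP, we start from the usual expansion of a de-biased Lasso \citep{vdG14,ZZ14} and finish with the martingale central limit theorem. The work lies in three estimates in between, and we replace the argument for each.

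The first bounds the number of events in a short window, uniformly in $n$. FMP dominate the process by a stationary one, pass to the cluster representation of \citet{HO74}, and analyze Laplace transforms generation by generation (their Lemmas~B.2 and~B.3). We put into the exponential supermartingale a deterministic weight, given by a geometric series, that cancels the excitation.

The second bounds the score, which has about $n^2$ coordinates. FMP apply the Bernstein inequality of \citet{HRR15} four times, with stopping times and two-sided bounds on empirical variances (their Lemma~C.3). We observe that a local coordinate involves one actor only, so that its fourth moment is of order $n^{-2}$. The fourth moments can therefore just be added.

The third bounds the Taylor remainder. FMP treat ten types of Hessian entries in turn (their Lemma~C.2). We differentiate one quadratic form along a line segment. The optimality conditions of the first-stage Lasso, which FMP also invoke, are not needed.

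{\em Discussion of related literature.} We know of no proof of the de-biasing theorem other than that of FMP, but the individual tools have precedents. Exponential moments of Hawkes counts are derived from clusters in \citet{HRR15}. \citet{L25} obtains dimension-free bounds of the kind we need, again from branching processes. His bounds contain the resolvent of a slightly inflated offspring matrix, as does our weight. \citet[Lemma~1]{Z13} avoids clusters in dimension one by combining the exponential martingale with the inequalities of H\"older and Jensen. Our weight is a linear substitute for the solution of the nonlinear Volterra equation in exponential-affine transform formulas; see \citet{HX24}, and \citet{EK26} for local exponential moments obtained from the supermartingale form of such a formula.

The Burkholder--Davis--Gundy inequality is a familiar source of moment bounds for Hawkes processes, for example in \citet{DGL25}. The quadratic form of the loss is standard, and FMP use it for computation. The use of first-order optimality to obtain an oracle inequality with leading constant one follows \citet{KLT11}; \citet{BBGM20} prove such an inequality for Hawkes processes.

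Section~\ref{sec:estimation} defines the estimators, Section~\ref{sec:results} states the results and compares them with those of FMP, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendix.

We write $\|x\|_r$ for the $\ell_r$-norm of a vector and $\|\xi\|_{L^r}=(\IE|\xi|^r)^{1/r}$. For a matrix $P$, let $\|P\|_{(r)}$ be the largest $\ell_r$-norm of a row. Then
\begin{equation}
\label{eq:holder}
\|P\|_{(\infty)}\le\|P\|_{(4/3)}\le\|P\|_{(1)},\qquad \|Px\|_\infty\le\|P\|_{(r)}\|x\|_{r'}\quad\text{if }\tfrac1r+\tfrac1{r'}=1.
\end{equation}
The letter $K$ denotes deterministic constants that do not depend on $n$, $T$ or any index. We take $T\geq1$.

\section{Estimation}
\label{sec:estimation}

Collect the local parameters of actor $i$ in $b_i=(b_{i0},\dots,b_{in})=(\alpha_i,C_{i1},\dots,C_{in})$. The full parameter $\eta=(\theta,b_1,\dots,b_n)$ has $m=p+1+n(n+1)$ coordinates. Define $Y_i=(Y_{i0},\dots,Y_{in})$ by
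$$Y_{i0}(t;\theta)=\nu_0(X_i(t);\beta),\qquad Y_{ij}(t;\theta)=\int_0^{t-}g(t-r;\gamma)\,dN_j(r)\quad(j\ge1).$$
Put $\Psi_i(t;\eta)=b_i^\top Y_i(t;\theta)$, so that $\lambda_i(t)=\Psi_i(t;\eta^*)$. The least squares loss is
$$\cL(\eta)=\frac1{nT}\sum_{i=1}^n\LS_i(b_i,\theta),\qquad \LS_i(b_i,\theta)=\int_0^T\Psi_i(t;\eta)^2\,dt-2\int_0^T\Psi_i(t;\eta)\,dN_i(t).$$
Fix $K_\alpha,K_C<\infty$ and an open convex set $\Theta=K_\beta\times K_\gamma$. (FMP do not list convexity, but use it in their Taylor expansions and invoke it in their Appendix~G.1.) The parameter space $\mathcal H_n$ consists of those $\eta$ for which $\theta\in\Theta$ and every $b_i$ lies in the convex set
$$\cB(\theta)=\Big\{(a,c)\in[0,K_\alpha)\times[0,K_C)^n:\ \|c\|_1\int_0^\infty g(u;\gamma)\,du<1\Big\}.$$
Given penalties $\omega_i$, the three stages are as follows. As in FMP, minimizers are taken to exist.
\begin{enumerate}
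\item $\check\eta$ minimizes $\cL(\eta)+\frac2n\sum_i\omega_i\|C_{i\cdot}\|_1$ over $\mathcal H_n$.
\item $\overline\theta=\check\theta-\Lambda\nabla\cL(\check\eta)$, with the matrix $\Lambda\in\IR^{(p+1)\times m}$ defined below.
\item The $i$-th local estimate is $\hat b_i(\overline\theta)$, where $\hat b_i(\theta)$ minimizes $\frac1T\LS_i(b,\theta)+2\omega_i\|c\|_1$ over $b=(a,c)\in\cB(\theta)$.
\end{enumerate}

\subsection{The De-biasing Matrix}

Let $\Sigma=\nabla^2\cL(\check\eta)$. For $j\le p+1$ and a tuning parameter $\sigma_j>0$, let $u$ minimize $\|\Sigma u\|_2^2+2\sigma_j\sum_{k\ne j}|u_k|$ over $u\in\IR^m$ with $u_j=1$. Set
$$\tau_j=(\Sigma^2u)_j,\qquad \Lambda_{j\cdot}=u^\top\Sigma/\tau_j.$$
This is the node-wise Lasso of FMP, who denote $\Lambda$ by $\Lambda_{\theta,n}$. For $k\ne j$, optimality gives $(\Sigma^2u)_k=-\sigma_j\zeta_k$ with $|\zeta_k|\le1$ and $\zeta_ku_k=|u_k|$. In particular $\tau_j=\|\Sigma u\|_2^2+\sigma_j\sum_{k\ne j}|u_k|\ge0$, and the assumptions below make it positive with probability tending to one. The row $\Lambda_{j\cdot}\Sigma=(\Sigma^2u)^\top/\tau_j$ has $j$-th entry $1$. Hence, if $J$ consists of the first $p+1$ rows of the $m\times m$ identity matrix,
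\begin{equation}
\label{eq:nodewise}
\|J-\Lambda\Sigma\|_{(\infty)}\le\max_{j\le p+1}\sigma_j/\tau_j.
\end{equation}

\section{Results}
\label{sec:results}

We keep the labels that FMP give to their assumptions. Their (A1) also contains an identifiability condition, which we do not need. All bounds below are deterministic and hold almost surely, uniformly in time and in $\theta\in\Theta$.

\textbf{Assumption (A1)} \emph{We have $\eta^*\in\mathcal H_n$ and $\nu_0(X_i(t);\beta)\le\overline\nu_i$. The kernels $g(\cdot;\gamma)$ vanish outside a fixed interval $[0,A]$, and}
$$a_0:=\sup_n\max_{i\le n}\|C^*_{i\cdot}\|_1\int_0^Ag(u;\gamma^*)\,du<1.$$

\textbf{Assumption (A2)} \emph{The function $g$ is bounded, $\sup_i\overline\nu_i<\infty$, and $\max_i\|C_{i\cdot}^*\|_1\le c_n$ for numbers $c_n\ge1$.}

\textbf{Assumption (A3)} \emph{The first derivatives of $\beta\mapsto\nu_0(X_i(t);\beta)$ and $\gamma\mapsto g(u;\gamma)$ are bounded and Lipschitz, uniformly in $n,i,t,u$.}

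\subsection{Second Stage: De-biasing}
\label{subsec:second}

Let $\delta_0=\|\check\theta-\theta^*\|_1$ and $\delta_i=\|\check b_i-b_i^*\|_1$. As in the theorem of FMP, the first stage enters only through a sequence $\rho_n$ (their $r_ns_n$) such that
\begin{equation}
\label{eq:rate}
\delta:=\delta_0+\frac1n\sum_{i=1}^n\delta_i=O_P(\rho_n).
\end{equation}
Further, let $B_n=\max(c_n,\max_i\|\check C_{i\cdot}\|_1)$ and
$$S_i(t)=\nabla_\eta\Psi_i(t;\eta^*),\qquad \widehat V_n=\frac1{nT}\sum_{i=1}^n\int_0^TS_iS_i^\top\lambda_i\,dt,\qquad V_n=\IE\widehat V_n.$$

\textbf{Assumption (B1)} \emph{The two maps in (A3) have second derivatives that are Lipschitz, uniformly in $n,i,t,u$.}

\textbf{Assumption (B2$'$)}
$$n^{3/2}\sqrt T\log^2(nT)\,B_n\|\Lambda\|_{(\infty)}\,\rho_n^2=o_P(1),\qquad n^{3/2}\sqrt T\,\rho_n\max_{j\le p+1}\frac{\sigma_j}{\tau_j}=o_P(1).$$

\textbf{Assumption (B3$'$)} \emph{There are deterministic matrices $\Lambda_0=\Lambda_{0,n}$ with $\|\Lambda-\Lambda_0\|_{(4/3)}=o_P(1/c_n)$ such that $\Gamma_n:=\Lambda_0V_n\Lambda_0^\top$ is positive definite and has a positive definite limit $\Gamma$.}

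\textbf{Assumption (B4)} \emph{We have $\Lambda_0\widehat V_n\Lambda_0^\top\to\Gamma$ in probability and, for each $a\in\IR^{p+1}$,}
$$(nT)^{-3/2}\sum_{i=1}^n\int_0^T\big|a^\top\Gamma_n^{-1/2}\Lambda_0S_i\big|^3\lambda_i\,dt=o_P(1).$$

\begin{theorem}
\label{thm:main}
Under (A1)--(A3), (B1), (B2$'$), (B3$'$) and (B4),
$$\sqrt{nT}\,\big(\Lambda_0V_n\Lambda_0^\top\big)^{-1/2}\big(\overline\theta-\theta^*\big)\overset{d}{\to}\mathcal N(0,4I_{p+1}).$$
\end{theorem}

The proof is in Appendix~\ref{app:second}. It applies to any $\mathcal H_n$-valued initial estimator that meets the assumptions.

{\bf Discussion of the assumptions.}

{\bf a)} In place of the rate conditions in (B2$'$) and (B3$'$), FMP assume
\begin{gather}
\begin{gathered}
n^{3/2}\sqrt T\log^2(nT)\,(c_n+1)B_n\|\Lambda\|_\infty\,\rho_n^2=o_P(1),\\
\max_{j\le p+1}1/\tau_j=O_P(1),\qquad n^{3/2}\sqrt T\rho_n\max_{j\le p+1}\sigma_j=o(1),
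\end{gathered}\tag{B2}\\
\|\Lambda-\Lambda_0\|_\infty=o_P\big(1/(c_n\log(nT))\big),\tag{B3}
\end{gather}
together with $\log(nT)=o(\sqrt n)$. Their proof uses both matrix norms through the inequality $\|Px\|_\infty\le\|P\|_\infty\|x\|_\infty$, which requires the row-sum norm $\|P\|_\infty=\|P\|_{(1)}$. By \eqref{eq:holder}, (B2) and (B3) then imply (B2$'$) and (B3$'$). Thus Theorem~\ref{thm:main} contains their Theorem~3.6.

{\bf b)} The list of notation in FMP instead defines $\|P\|_\infty$ as the largest absolute entry. For (B2), our theorem covers this reading too. For (B3), neither their proof nor ours does, and entrywise closeness of that order is too weak to determine the variance. To see this, let $D\in\IR^{(p+1)\times m}$ have entries $1/n$ in the columns belonging to $C$, and zero elsewhere. If $c_n\log(nT)=o(n)$, the entrywise bound holds for $\Lambda_0\pm D$ whenever it holds for $\Lambda_0$. But the two matrices $(\Lambda_0\pm D)V_n(\Lambda_0\pm D)^\top$ have average $\Gamma_n+DV_nD^\top$, and the last term need not vanish. Indeed, each entry of $DS_i$ is $n^{-1}\sum_{j\ge1}Y_{ij}$. If all baseline intensities are at least $\mu>0$, Jensen's inequality bounds each entry of $DV_nD^\top$ below by $(1-A/T)\mu^3(\int g(u;\gamma^*)du)^2$.

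\subsection{Third Stage Estimation}
\label{subsec:third}

The next result holds path by path, so $\theta\in\Theta$ may be random. Fix an actor $i$, let $\cS=\{j:C^*_{ij}\ne0\}$, and set
$$E(b)=\frac1T\int_0^T\big(b^\top Y_i(t;\theta)-\lambda_i(t)\big)^2dt,\qquad \xi=(\xi_0,\dots,\xi_n)=\frac2T\int_0^TY_i(t;\theta)\,dM_i(t).$$
Let $b^\circ=(a^\circ,c^\circ)$ be any point of the closure of $\cB(\theta)$ with $c^\circ_{\cS^c}=0$. The oracle of FMP is such a point. For $L>0$, their individual compatibility constant $\phi\ge0$ is given by
$$\phi^2=\inf\frac{\frac1T\int_0^T\big((b-b^\circ)^\top Y_i(t;\theta)\big)^2dt}{\|c_\cS-c_\cS^\circ\|_2^2+|a-a^\circ|^2}.$$
The infimum runs over those $b=(a,c)\in\cB(\theta)$ for which the denominator is nonzero and
\begin{equation}
\label{eq:cone}
\|c_{\cS^c}\|_1\le7\|c_\cS-c_\cS^\circ\|_1+3L|a-a^\circ|.
\end{equation}

\begin{theorem}
\label{thm:oracle}
Let $\omega_i>0$ and $0\le a_n\le L\omega_i$. If $|\xi_0|\le a_n$ and $\max_{j\ge1}|\xi_j|\le\omega_i/3$, then $\hat b=(\hat a,\hat c):=\hat b_i(\theta)$ satisfies, with $x/0:=\infty$,
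$$E(\hat b)+\frac23\Big(\omega_i\|\hat c-c^\circ\|_1+a_n|\hat a-a^\circ|\Big)\le E(b^\circ)+W,\qquad W:=\frac{4\omega_i^2|\cS|+a_n^2}{\phi^2}.$$
\end{theorem}

In Theorem~3.8 of FMP the two bounds on $\xi$ hold for all $\theta$, by the definition of their event $\mathcal T_n^{(i)}$ and their choice of $\omega_i$. Their conclusion is
$$E(\hat b)+2\omega_i\|\hat c-c^\circ\|_1+2a_n|\hat a-a^\circ|\le8E(b^\circ)+18W.$$
Multiplying our inequality by three gives this with $3E(b^\circ)+3W$ on the right.

\section{Conclusion}
\label{sec:conclusion}

The stability of the network enters the de-biasing theorem only through an exponential moment for the counts of a single actor, and the row-sum condition yields this moment directly. The rest follows from the linearity of each intensity in its own local parameters. We have not revisited the first-stage rates of FMP. We have also not removed the requirement, present in their theorem as well, that $T$ grow faster than $n^3$ when $\rho_n$ is of order $T^{-1/2}$ and $\|\Lambda\|_{(\infty)}$ is of order one. It comes from the factor $n$ in Lemma~\ref{lem:remainder}.

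\appendix

\section{Useful results about Hawkes processes}

\subsection{Three martingale facts}

Let $H_1,\dots,H_n$ be predictable and locally bounded. Since there are no simultaneous jumps, the local martingale $\sum_i\int H_i\,dM_i$ has quadratic variation $\sum_i\int H_i^2\,dN_i$. Integrals without limits are over $[0,T]$.

{\bf (F1)} For bounded measurable deterministic functions $f_1,\dots,f_n$,
$$\IE\exp\Big(\sum_j\int f_j\,dN_j-\sum_j\int(e^{f_j}-1)\lambda_j\,dt\Big)\le1.$$
Indeed, the random variable is the value at $T$ of the stochastic exponential of $\sum_j\int(e^{f_j}-1)dM_j$, which is a positive local martingale and hence a supermartingale.

{\bf (F2)} The Burkholder--Davis--Gundy inequality \citep[Theorem~26.12]{K02} gives, with a universal constant,
$$\IE\Big(\sum_i\int H_i\,dM_i\Big)^4\le K\,\IE\Big(\sum_i\int H_i^2\,dN_i\Big)^2.$$

{\bf (F3)} Let the $H_i$ depend on $n$ and $T$. Suppose that, in probability, $\sum_i\int H_i^2\lambda_i\,dt$ tends to a constant $s^2$ and $\sum_i\int H_i^2\Ind(|H_i|>x)\lambda_i\,dt\to0$ for each $x>0$. Then $\sum_i\int H_i\,dM_i\overset d\to\mathcal N(0,s^2)$. This is Rebolledo's theorem \citep[Theorem~II.5.1]{ABGK93}, with time rescaled to $[0,1]$.

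\subsection{Bounds on window counts}

\begin{lemma}
\label{lem:counts}
Assume (A1) and (A2). Put $\kappa=2/(1+a_0)$, $\epsilon=(1-\kappa a_0)\log\kappa>0$ and $\overline\mu=K_\alpha\sup_i\overline\nu_i$. For every actor $i$ and every interval $I\subseteq[0,T]$,
$$\IE e^{\epsilon N_i(I)}\le\exp\big(\overline\mu|I|\kappa\log\kappa\big).$$
\end{lemma}

\begin{proof}
For a vector $f=(f_1,\dots,f_n)$ of bounded nonnegative measurable functions on $[0,T]$, define
$$(Gf)_j(r)=\sum_{l=1}^nC^*_{lj}\int_r^Tf_l(t)\,g(t-r;\gamma^*)\,dt.$$
By \eqref{eq:model} and Fubini's theorem,
\begin{equation}
\label{eq:fubini}
\sum_j\int f_j\lambda_j\,dt\le\overline\mu\sum_j\int f_j\,dt+\sum_j\int(Gf)_j\,dN_j.
\end{equation}
Summing the definition of $G$ over $j$ produces the row sums of $C^*$. Hence $\|Gf\|\le a_0\|f\|$ for each of the two norms $\sum_j\sup f_j$ and $\sum_j\int f_j\,dt$.

Let $h$ have $i$-th component $\epsilon\Ind_I$ and all other components zero. Since $\kappa a_0<1$, we may take $f=\sum_{k\ge0}(\kappa G)^kh$. Then
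$$f-\kappa Gf=h,\qquad 0\le f_j\le\log\kappa,\qquad\sum_j\int f_j\,dt\le|I|\log\kappa.$$
In particular $e^{f_j}-1\le\kappa f_j$. By \eqref{eq:fubini}, the exponent in (F1) is therefore at least
\[\sum_j\int(f-\kappa Gf)_j\,dN_j-\kappa\overline\mu\sum_j\int f_j\,dt\ \ge\ \epsilon N_i(I)-\overline\mu|I|\kappa\log\kappa.\qedhere\]
\end{proof}

For $k=1,\dots,\lceil T\rceil$ and $j=1,\dots,n$, let
$$I_k=(k-1,k]\cap[0,T],\qquad Z_{jk}=1+N_j\big([k-1-A,k]\cap[0,T]\big),$$
and put $Z_{0k}=1$ and $Z=\max_{j,k}Z_{jk}$. The lemma gives $\IE e^{\epsilon Z_{jk}}\le K$, and so $\IE e^{\epsilon Z}\le KnT$. Consequently
\begin{equation}
\label{eq:Z}
\|Z_{jk}\|_{L^6}\le K,\qquad Z=O_P(\log(nT)).
\end{equation}

\section{Proofs}

\subsection{Proofs of Section~\ref{subsec:second}}
\label{app:second}

Throughout this subsection we assume (A1)--(A3) and (B1). For $h:\Theta\to\IR$, let $|h|_*$ be the smallest common bound for $|h|$, for the absolute values of its partial derivatives of orders one and two, and for the Lipschitz constants of those of order two. As $\Theta$ is convex, the product rule gives $|h_1h_2|_*\le K|h_1|_*|h_2|_*$.

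The assumptions bound $|\cdot|_*$ uniformly for $\nu_0(X_i(t);\cdot)$ and $g(u;\cdot)$; the second derivatives are bounded because the first are Lipschitz. For $t\in I_k$ and $j\geq1$, the function $Y_{ij}(t;\cdot)$ is a sum of at most $Z_{jk}$ kernels. Thus
\begin{equation}
\label{eq:Y}
|Y_{ij}(t;\cdot)|_*\le KZ_{jk}\qquad(t\in I_k,\ 0\le j\le n).
\end{equation}

The first lemma concerns the score
$$U:=\frac1{\sqrt{nT}}\sum_{i=1}^n\int S_i\,dM_i=-\frac{\sqrt{nT}}2\,\nabla\cL(\eta^*).$$

\begin{lemma}
\label{lem:score}
$\IE\|U\|_4^4\le Kc_n^4$.
\end{lemma}

\begin{proof}
Fix a coordinate $l$ of $\eta$, and let $n_l$ be the number of actors whose $\Psi_i$ involves it. So $n_l=n$ for the $p+1$ global coordinates and $n_l=1$ for the $n(n+1)$ local ones. For these actors, the $l$-th entry $S_{il}$ of $S_i$ equals $\sum_jb_{ij}^*\partial_{\theta_l}Y_{ij}$ in the global case and one of the $Y_{ij}$ in the local case, evaluated at $\theta^*$. For all other actors it is zero. Since $\|b_i^*\|_1\le Kc_n$, Minkowski's inequality with \eqref{eq:Z} and \eqref{eq:Y} gives $\|\sup_{I_k}|S_{il}|\|_{L^6}\le Kc_n$. By the inequalities of Minkowski and H\"older,
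$$\Big\|\frac1{nT}\sum_i\int S_{il}^2\,dN_i\Big\|_{L^2}\le\frac1{nT}\sum_{i,k}\Big\|\sup_{I_k}|S_{il}|\Big\|_{L^6}^2\|Z_{ik}\|_{L^6}\le Kc_n^2\,\frac{n_l}n.$$
Now (F2) yields
\[\sum_l\IE U_l^4\le Kc_n^4\sum_l\frac{n_l^2}{n^2}=Kc_n^4\Big(p+1+\frac{n(n+1)}{n^2}\Big).\qedhere\]
\end{proof}

The second lemma is deterministic. Let $\Delta=\check\eta-\eta^*$ and $R=\nabla\cL(\check\eta)-\nabla\cL(\eta^*)-\Sigma\Delta$.

\begin{lemma}
\label{lem:remainder}
$\|R\|_1\le KZ^2nB_n\delta^2$.
\end{lemma}

\begin{proof}
With $x_i=(1,b_i)$ we have
$$\cL(\eta)=\frac1n\sum_{i=1}^nx_i^\top Q_i(\theta)x_i,\qquad Q_i(\theta)=\frac1T\begin{pmatrix}0&-\int Y_i^\top dN_i\\[2pt]-\int Y_i\,dN_i&\int Y_iY_i^\top dt\end{pmatrix}.$$
By \eqref{eq:Y} and $N_i([0,T])\le2TZ$, every entry of $Q_i$ has $|\cdot|_*\le KZ^2$. The global coordinates of $\nabla\cL$ are $\frac1n\sum_ix_i^\top(\partial_{\theta_l}Q_i)x_i$. The $n+1$ local coordinates of actor $i$ are entries of $\frac2nQ_ix_i$.

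Restrict everything to the segment $\eta^*+s\Delta$, $0\le s\le1$, and let primes denote derivatives in $s$. The function $\varphi(s)=\nabla\cL(\eta^*+s\Delta)$ has a Lipschitz derivative, so
$$R=\varphi(1)-\varphi(0)-\varphi'(1)=-\int_0^1s\,\varphi''(s)\,ds.$$
Let $B=\max_{i,s}\|x_i\|_1\geq1$. Then $B\le KB_n$, and also $B\le Kn$ because the local parameters are bounded on $\mathcal H_n$. Moreover $\|x_i'\|_1=\delta_i$ and $x_i''=0$. If $P$ is $Q_i$ or $\partial_{\theta_l}Q_i$, the entries of $P$, $P'$ and $P''$ are bounded by $KZ^2$, $KZ^2\delta_0$ and $KZ^2\delta_0^2$ for almost all $s$. Hence
\begin{align*}
|(x_i^\top Px_i)''|&=|2x_i'^\top Px_i'+4x_i'^\top P'x_i+x_i^\top P''x_i|\le KZ^2(\delta_i+B\delta_0)^2,\\
\|(Px_i)''\|_\infty&=\|2P'x_i'+P''x_i\|_\infty\le KZ^2\delta_0(\delta_i+B\delta_0).
\end{align*}
Add up the coordinates, and use $\delta_0\le\delta$, $\sum_{i\geq1}\delta_i\le n\delta$ and $\sum_{i\ge1}\delta_i^2\le n^2\delta^2$:
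$$\|\varphi''\|_1\le\frac{KZ^2}n\sum_{i=1}^n\Big[(\delta_i+B\delta_0)^2+(n+1)\delta_0(\delta_i+B\delta_0)\Big]\le KZ^2(n+B^2+nB)\,\delta^2.$$
Finally, $n+B^2+nB\le KnB_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert $\nabla\cL(\check\eta)=\nabla\cL(\eta^*)+\Sigma\Delta+R$ into the definition of $\overline\theta$. This gives the identity
$$\sqrt{nT}(\overline\theta-\theta^*)=2\Lambda_0U+2(\Lambda-\Lambda_0)U+\sqrt{nT}(J-\Lambda\Sigma)\Delta-\sqrt{nT}\Lambda R.$$
We bound the last three terms by \eqref{eq:holder}, using also \eqref{eq:nodewise}, $\|\Delta\|_1\le n\delta$ and Lemma~\ref{lem:remainder}:
\begin{align*}
\|(\Lambda-\Lambda_0)U\|_\infty&\le\|\Lambda-\Lambda_0\|_{(4/3)}\|U\|_4,\\
\sqrt{nT}\,\|(J-\Lambda\Sigma)\Delta\|_\infty&\le n^{3/2}\sqrt T\,\delta\max_{j\le p+1}\sigma_j/\tau_j,\\
\sqrt{nT}\,\|\Lambda R\|_\infty&\le Kn^{3/2}\sqrt T\,Z^2B_n\|\Lambda\|_{(\infty)}\delta^2.
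\end{align*}
The first is $o_P(1)$ by Lemma~\ref{lem:score} and (B3$'$). The other two are $o_P(1)$ by \eqref{eq:rate}, \eqref{eq:Z} and (B2$'$).

Since $\Gamma_n^{-1/2}\to\Gamma^{-1/2}$, it remains to show that $\Gamma_n^{-1/2}\Lambda_0U\overset d\to\mathcal N(0,I_{p+1})$. Fix $a\in\IR^{p+1}$ and let $H_i=(nT)^{-1/2}a^\top\Gamma_n^{-1/2}\Lambda_0S_i$. These processes are predictable and locally bounded, because $\Lambda_0$ and $\Gamma_n$ are deterministic. By (B4), for each $x>0$,
$$\sum_i\int H_i^2\lambda_i\,dt\overset{\IP}\to\|a\|_2^2,\qquad\sum_i\int H_i^2\Ind(|H_i|>x)\lambda_i\,dt\le\frac1x\sum_i\int|H_i|^3\lambda_i\,dt\overset{\IP}\to0.$$
The claim follows from (F3) and the Cram\'er--Wold device.
\end{proof}

\subsection{Proofs of Section~\ref{subsec:third}}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
On $\cB(\theta)$ the criterion equals, up to a constant, the quadratic polynomial $F(b)=E(b)-\xi^\top b+2\omega_i\sum_jc_j$. As $\cB(\theta)$ is convex, $\nabla F(\hat b)^\top(b-\hat b)\ge0$ for all $b$ in its closure. Therefore
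$$F(b^\circ)\ge F(\hat b)+d^2,\qquad d^2:=\frac1T\int\big((\hat b-b^\circ)^\top Y_i(t;\theta)\big)^2dt.$$
Put $u=\omega_i\|\hat c_\cS-c_\cS^\circ\|_1$, $w=\omega_i\|\hat c_{\cS^c}\|_1$ and $z=a_n|\hat a-a^\circ|$. Then $\xi^\top(\hat b-b^\circ)\le z+(u+w)/3$ and $2\omega_i\sum_j(c_j^\circ-\hat c_j)\le2u-2w$. It follows that
$$E(\hat b)+\tfrac23(u+w+z)\le E(b^\circ)+\big(3u+\tfrac53z-w\big)-d^2.$$
We are done if the bracket is nonpositive or $\phi=0$. Otherwise $w<3u+\frac53z$. Since $a_n\le L\omega_i$, the point $\hat b$ then satisfies \eqref{eq:cone} and is admissible in the definition of $\phi$. The Cauchy--Schwarz inequality gives $2u+z\le\sqrt W\,d$, so the bracket is at most $2\sqrt W\,d\le W+d^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andersen et~al.(1993)]{ABGK93}
P.~K. Andersen, \O.~Borgan, R.~D. Gill, and N.~Keiding.
\newblock \emph{Statistical Models Based on Counting Processes}. Springer, 1993.

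\bibitem[Bacry et~al.(2020)]{BBGM20}
E.~Bacry, M.~Bompaire, S.~Ga\"iffas, and J.-F. Muzy.
\newblock Sparse and low-rank multivariate Hawkes processes.
\newblock \emph{J. Mach. Learn. Res.}, 21(50):1--32, 2020.

\bibitem[Deschatre et~al.(2025)]{DGL25}
T.~Deschatre, P.~Gruet, and A.~Lotz.
\newblock A non-local estimator for locally stationary Hawkes processes.
\newblock arXiv:2506.02631, 2025.

\bibitem[El~Karmi(2026)]{EK26}
S.~El~Karmi.
\newblock Scaling limits of bivariate nearly-unstable Hawkes processes and applications to rough volatility.
\newblock arXiv:2605.03703, 2026.

\bibitem[Fuchs-Kreiss et~al.(2025)]{FMP25}
A.~Fuchs-Kreiss, E.~Mammen, and W.~Polonik.
\newblock Common drivers in sparsely interacting Hawkes processes.
\newblock arXiv:2504.03916, 2025.

\bibitem[Hansen et~al.(2015)]{HRR15}
N.~R. Hansen, P.~Reynaud-Bouret, and V.~Rivoirard.
\newblock Lasso and probabilistic inequalities for multivariate point processes.
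\newblock \emph{Bernoulli}, 21(1):83--143, 2015.

\bibitem[Hawkes and Oakes(1974)]{HO74}
A.~G. Hawkes and D.~Oakes.
\newblock A cluster process representation of a self-exciting process.
\newblock \emph{J. Appl. Probab.}, 11(3):493--503, 1974.

\bibitem[Horst and Xu(2024)]{HX24}
U.~Horst and W.~Xu.
\newblock Functional limit theorems for Hawkes processes.
\newblock arXiv:2401.11495, 2024.

\bibitem[Kallenberg(2002)]{K02}
O.~Kallenberg.
\newblock \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem[Koltchinskii et~al.(2011)]{KLT11}
V.~Koltchinskii, K.~Lounici, and A.~B. Tsybakov.
\newblock Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion.
\newblock \emph{Ann. Statist.}, 39(5):2302--2329, 2011.

\bibitem[Leblanc(2025)]{L25}
T.~Leblanc.
\newblock Exponential tail estimates for multitype Poisson branching processes and application to Hawkes processes.
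\newblock arXiv:2507.08462, 2025.

\bibitem[van~de Geer et~al.(2014)]{vdG14}
S.~van~de Geer, P.~B\"uhlmann, Y.~Ritov, and R.~Dezeure.
\newblock On asymptotically optimal confidence regions and tests for high-dimensional models.
\newblock \emph{Ann. Statist.}, 42(3):1166--1202, 2014.

\bibitem[Zhang and Zhang(2014)]{ZZ14}
C.-H. Zhang and S.~S. Zhang.
\newblock Confidence intervals for low dimensional parameters in high dimensional linear models.
\newblock \emph{J. R. Stat. Soc. Ser. B}, 76(1):217--242, 2014.

\bibitem[Zhu(2013)]{Z13}
L.~Zhu.
\newblock Central limit theorem for nonlinear Hawkes processes.
\newblock \emph{J. Appl. Probab.}, 50(3):760--771, 2013.

\end{thebibliography}
\end{document}
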